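\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\title[A simple wave and $H^{11/4}$ ill-posedness]{$H^{\frac{11}{4}}(\mathbb R^2)$ ill-posedness for 2D elastic waves via one simple wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $H^{\frac{11}{4}}(\R^2)$ ill-posedness of the 2D elastic wave system stated by An, Chen and Yin. We construct smooth, compactly supported data whose norms and lifespans tend to zero. Inside a fixed elliptical cone of dependence the solution is an explicit simple wave, and its $H^2$ norm becomes infinite when it forms a shock. The data are averages of parabolically rescaled copies of one bump. No wave decomposition or bootstrap argument is needed.
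\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns rough solutions of the equations of elasticity in the plane. The displacement $U=(U_1,U_2)$ of a homogeneous, isotropic, hyperelastic body obeys, up to quadratic order,
\begin{equation}\label{eq}
\partial_t^2U-c_2^2\Delta U-(c_1^2-c_2^2)\nabla(\nabla\cdot U)=N(\nabla U,\nabla^2U),\qquad c_1>c_2>0 .
\end{equation}
An, Chen and Yin \cite[Theorem 1.1]{ACY} stated that shock formation makes \eqref{eq} ill-posed in $H^{\frac{11}{4}}(\R^2)$, following their work \cite{ACY3} in three dimensions. They decompose a plane wave into four interacting families, after John \cite{John} and Christodoulou--Perez \cite{CP}, and control all four up to the shock. We show that one family suffices, and that it can be written down in closed form.

The exponent comes from the scalar theory. For a single quasilinear wave equation in 2D whose coefficients depend on the gradient, Smith--Tataru \cite{ST} gives local well-posedness in $H^s$ for $s>\frac{11}{4}$. In 3D, Lindblad \cite{L96,L98} built sharp counterexamples from plane waves with a logarithmic profile, restricted to a domain of dependence. Ohlmann \cite{Ohl} carried this to a 2D model equation by cutting off along a parabola, with a logarithmic loss of regularity. He explains that without the loss he could not place the blow-up point in the domain of dependence.

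That point also needs care for \eqref{eq}. The planar region used in \cite[Section 5]{ACY} has diameter $O(\eta)$, so it determines the solution for a time $O(\eta)$, whereas the shock time there is of order $|\ln\eta|^{-\alpha}$. In the current version of the companion paper \cite{ACY2} on 2D fluids, instantaneous shock formation is stated below the endpoint and in anisotropic endpoint spaces. We therefore use different data, and we prove the required domain of dependence property directly.

\subsection{Background and main results}
Write $\nabla^\perp=(-\partial_2,\partial_1)$ and $Q_{12}(f,g)=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. The nonlinearity in \eqref{eq} is
\begin{equation}\label{N}
\begin{split}
N={}&\sigma_0\nabla(\nabla\cdot U)^2+\sigma_1\big[\nabla(\nabla^\perp\cdot U)^2+2\nabla^\perp(\nabla\cdot U\;\nabla^\perp\cdot U)\big]\\
&+\sigma_2\nabla Q_{12}(U_1,U_2)+\sigma_2\big(Q_{12}(\nabla\cdot U,U_2),\,Q_{12}(U_1,\nabla\cdot U)\big)^\top .
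\end{split}
\end{equation}
In \cite{ACY} it is assumed that $\sigma_0\sigma_1\ne0$. We need only $\sigma_0\neq0$.

Lemma \ref{speed} below fixes a constant $k\ge1$ that depends only on the coefficients of \eqref{eq}. With it we define the ellipses and the truncated cones
\begin{gather*}
r(x)=\sqrt{(x_1-1)^2+x_2^2/k^2},\qquad \Omega_t=\{x\in\R^2:\ r(x)<1-c_1t\},\\
\mathcal D(\tau)=\{(x,t):\ 0\le t<\tau,\ x\in\overline{\Omega_t}\}.
\end{gather*}

\begin{thm}\label{main}
Let $\sigma_0\ne0$. For each sufficiently small $\eta>0$ there are data $U_0^{(\eta)},U_{t0}^{(\eta)}\in C_c^\infty(\R^2;\R^2)$ and a time $0<T_\eta<c_1\eta$ with the following properties, where $C$ is independent of $\eta$.
\begin{enumerate}
\item[(i)] The data are small:
\[
\|U_0^{(\eta)}\|_{H^{\frac{11}{4}}(\R^2)}+\|U_{t0}^{(\eta)}\|_{H^{\frac74}(\R^2)}\le C\eta .
\]
In particular, the homogeneous norms tend to $0$ as $\eta\to0$.
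\item[(ii)] Let $T_\eta^*$ be the supremum of the times $\tau$ for which \eqref{eq} has a solution in $C^\infty(\R^2\times[0,\tau))$ with these data. Then $0<T^*_\eta\le T_\eta$. In particular, $T_\eta^*\to0$ as $\eta\to0$.
\item[(iii)] The Cauchy problem has a unique smooth solution $U_\eta$ on $\mathcal D(T_\eta)$, and every solution as in \textup{(ii)} agrees with it on $\mathcal D(\tau)$. A shock forms at time $T_\eta$: we have $|\nabla_{x,t}U_\eta|\le C\eta^3$, so that $U_\eta$ extends continuously to $t=T_\eta$, while
\[
\lim_{t\uparrow T_\eta}\|U_\eta(\cdot,t)\|_{H^2(\Omega_t)}=\|U_\eta(\cdot,T_\eta)\|_{H^2(\Omega_{T_\eta})}=+\infty .
\]
\end{enumerate}
\end{thm}

\begin{rmk}\label{times}
The statement in \cite{ACY} uses one symbol for the lifespan $T_\eta^*$ on the whole plane and for the shock time $T_\eta$ in the planar region. The argument there treats the planar region only, and the same authors formulate \cite[Theorem 1.1]{ACY2} explicitly on the domain of dependence. Theorem \ref{main} gives all the conclusions of \cite[Theorem 1.1]{ACY} in that sense. The equality $T_\eta^*=T_\eta$ would say in addition that no singularity appears earlier outside the cone. It is not proved in \cite{ACY}, and we do not prove it either. An earlier singularity would only shorten the lifespan in \textup{(ii)}.
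\end{rmk}

\begin{rmk}
The proof also applies to $\partial_t^2\varphi-\Delta\varphi=\partial_1(\partial_1\varphi)^2$. Take $c_1=\sigma_0=k=1$, and replace the potential \eqref{W} by $\frac12|G|^2+\frac13G_1^3$, $G\in\R^2$.
\end{rmk}

\subsection{Strategy of the proof}
There are three steps.

First, we take $U_2=0$ and send the longitudinal wave in one direction only. This is a classical simple wave (cf.\ Lax \cite{Lax}), whose characteristics are straight lines. An initial strain with slope $1/\eta$ breaks in time $O(\eta)$.

Second, we produce this slope cheaply. A bump with $\partial_1^2U_1\sim1$ on a box of size $\ell\times\sqrt\ell$ has $H^{11/4}$ norm $O(1)$ for every $\ell\le1$. If we stack $n$ such bumps at geometrically decreasing scales, their slopes add up to $n$. They are almost orthogonal, so the norm is only $O(\sqrt n)$.

Third, we choose the sign of the strain so that it never raises the wave speed above $c_1$ in the half-plane $x_1\ge c_1t$. The usual energy argument then works in the fixed cone $\mathcal D$, whose base lies inside a parabola on which all the bumps are planar.

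The use of an explicit plane wave in a domain of dependence is due to Lindblad \cite{L98}, and the parabolic cutoff is taken from Ohlmann \cite{Ohl}. The sum over scales is a discrete form of Lindblad's logarithmic profile. Such sums are a familiar device at critical regularity, see for instance Bourgain--Li \cite{BL}. A related linear phenomenon is the failure of the 2D endpoint $L^4_tL^\infty_x$ Strichartz estimate, proved by Fang--Wang \cite{FW}.

\subsection{Organization of the paper}
Section \ref{pre} bounds the propagation speeds around a longitudinal strain. The data are built and estimated in Section \ref{data}. In Section \ref{shock} we write down the solution in the cone and prove its uniqueness. Section \ref{ill} completes the proof of Theorem \ref{main}. Throughout, $\eta$ is small, and $C$ depends only on the coefficients of \eqref{eq} and on one fixed cutoff function.

\section{Wave speeds}\label{pre}

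For a $2\times2$ matrix $G$, put $d=\operatorname{tr}G$, $\omega=G_{21}-G_{12}$ and
\begin{equation}\label{W}
W(G)=\frac{c_2^2}{2}|G|^2+\frac{c_1^2-c_2^2}{2}d^2+\frac{\sigma_0}{3}d^3+\sigma_1d\,\omega^2+\sigma_2\,d\det G .
\end{equation}
When $G_{ij}=\partial_jU_i$, we have $d=\nabla\cdot U$, $\omega=\nabla^\perp\cdot U$ and $\det G=Q_{12}(U_1,U_2)$. The rows of the cofactor matrix of $\nabla U$ are divergence free. Comparing term by term with \eqref{N}, we see that \eqref{eq} is
\begin{equation}\label{quasi}
\partial_t^2U_i=\sum_j\partial_j\Big(\frac{\partial W}{\partial G_{ij}}(\nabla U)\Big)=\sum_{j,l,m}W''_{ij,lm}(\nabla U)\,\partial_j\partial_mU_l .
\end{equation}
We regard the Hessian $W''$ as a symmetric bilinear form on matrices. For small $|p|$, set
\[
c(p)=\sqrt{c_1^2+2\sigma_0p},\qquad q(p)=-\int_0^pc(s)\,ds,\qquad A_p=W''(p\,\mathbf e_1\otimes\mathbf e_1).
\]
For $U=(u(x_1,t),0)$, the terms of \eqref{N} containing $\sigma_1$ and $\sigma_2$ vanish, and \eqref{eq} reduces to
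\begin{equation}\label{1d}
\partial_t^2u=c(\partial_1u)^2\,\partial_1^2u .
\end{equation}

\begin{lem}\label{speed}
There are $\kappa>0$ and $k\ge1$ such that, whenever $|p|\le\kappa$ and $\sigma_0p\le0$,
\[
A_p[M,M]\ge\tfrac12c_2^2|M|^2,\qquad A_p[v\otimes\xi,v\otimes\xi]\le c_1^2\,(\xi_1^2+k^2\xi_2^2)\,|v|^2
\]
for all matrices $M$ and all $v,\xi\in\R^2$.
\end{lem}

\begin{proof}
The first bound follows by continuity from $A_0[M,M]\ge c_2^2|M|^2$. For the second, \eqref{W} and $\det(v\otimes\xi)=0$ give
\begin{align*}
A_p[v\otimes\xi,v\otimes\xi]={}&c_2^2|v|^2|\xi|^2+(c(p)^2-c_2^2)(v\cdot\xi)^2\\
&+2\sigma_1p\,(v_2\xi_1-v_1\xi_2)^2+2\sigma_2p\,(v\cdot\xi)\,v_2\xi_2\\
\le{}&\big[c(p)^2v_1^2+(c_2^2+2\sigma_1p)v_2^2\big]\xi_1^2+C|v_2\xi_1|\,|v_1\xi_2|+C|v|^2\xi_2^2 .
\end{align*}
The sign condition gives $c(p)\le c_1$. For small $\kappa$ we also have $c_2^2+2\sigma_1p\le c_1^2-\gamma$, where $\gamma=\frac12(c_1^2-c_2^2)>0$. It remains to bound the mixed term by $\gamma v_2^2\xi_1^2+C^2\gamma^{-1}v_1^2\xi_2^2$.
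\end{proof}

\section{Construction of initial data}\label{data}

Fix an even function $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]$. Let $F(z)=-\int_z^\infty s\psi(s)\,ds$. Then $F'(z)=z\psi(z)$, and $F\in C_c^\infty((-1,1))$ because $\psi$ is even. With $\ell_j=16^{-j}$ and $n=\lceil\eta^{-4}\rceil$, define
\[
b_j(x)=\ell_j^2\,F\Big(\frac{x_1}{\ell_j}\Big)\,\psi\Big(\frac{x_2}{4k\sqrt{\ell_j}}\Big),\qquad f=-\frac{1}{\sigma_0\eta n}\sum_{j=1}^nb_j .
\]
Our data are
\begin{equation}\label{id}
U_0^{(\eta)}=(f,0),\qquad U_{t0}^{(\eta)}=\big(q(\partial_1f),0\big).
\end{equation}
Since $|\partial_1b_j|\le\ell_j$, we have $|\partial_1f|\le C/(\eta n)\le C\eta^3$. As $q(0)=0$, the data are well defined, smooth and compactly supported.

\begin{lem}\label{norm}
We have $\|f\|_{H^{11/4}}+\|q(\partial_1f)\|_{H^{7/4}}\le C\eta$.
\end{lem}

\begin{proof}
The support of $b_j$ has area at most $C\ell_j^{3/2}$, and $|\partial^\alpha b_j|\le C\ell_j^{2-|\alpha|}$ for $|\alpha|\le3$. Hence
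\[
\|b_j\|_{H^s}\le C\ell_j^{\frac{11}{4}-s}
\]
for $s=0$ and $s=3$, and by interpolation for $0\le s\le3$. For $i\le j$, the Cauchy--Schwarz inequality on the Fourier side gives
\[
|\langle b_i,b_j\rangle_{H^{11/4}}|\le\|b_i\|_{H^3}\|b_j\|_{H^{5/2}}\le C(\ell_j/\ell_i)^{1/4}=C\,2^{-(j-i)} .
\]
Therefore $\|\sum_{j=1}^nb_j\|_{H^{11/4}}^2\le Cn$, and $\|f\|_{H^{11/4}}\le C\eta^{-1}n^{-1/2}\le C\eta$.

The space $H^{7/4}(\R^2)$ is a Banach algebra, since $\frac74>1$. Near $0$, the function $q$ is a convergent power series with no constant term. So $\|q(\partial_1f)\|_{H^{7/4}}\le C\|\partial_1f\|_{H^{7/4}}\le C\eta$ for small $\eta$.
\end{proof}

The data are planar on $\overline{\Omega_0}$. Indeed, a point of $\overline{\Omega_0}$ satisfies $x_1\ge0$ and $x_2^2\le2k^2x_1$. If $F(x_1/\ell_j)\ne0$ there, then $x_1<\ell_j$, so $|x_2|\le2k\sqrt{\ell_j}$ and the cutoff in $b_j$ equals $1$. Thus, with $f_0(y)=f(y,0)$ and $p_0=f_0'$,
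\begin{equation}\label{planar}
U_0^{(\eta)}=(f_0(x_1),0),\qquad U_{t0}^{(\eta)}=\big(q(p_0(x_1)),0\big)\qquad\text{on }\overline{\Omega_0}.
\end{equation}
Explicitly, $\sigma_0p_0(y)=-\frac{y}{\eta n}\sum_{j=1}^n\psi(y/\ell_j)$. For $y\ge0$ this shows that
\begin{equation}\label{p0}
\begin{gathered}
|p_0|\le C\eta^3\le\kappa,\qquad \sigma_0p_0\le0,\\
\sigma_0p_0(y)=-y/\eta\ \text{ on }[0,\tfrac12\ell_n],\qquad p_0=0\ \text{ on }[\tfrac1{16},\infty).
\end{gathered}
\end{equation}

\section{Shock formation}\label{shock}

\subsection{The simple wave}
For $y\ge0$, define the speed, the characteristics and their inverse density by
\[
\lambda(y)=c(p_0(y)),\qquad X(y,t)=y+t\lambda(y),\qquad \rho(y,t)=\partial_yX=1+t\lambda'(y).
\]
On $[0,\frac12\ell_n]$, \eqref{p0} gives
\[
-\lambda'(y)=\eta^{-1}(c_1^2-2y/\eta)^{-1/2},
\]
which starts at $1/(c_1\eta)$ and is strictly increasing. Also $\lambda'=0$ for $y\ge\frac1{16}$. So $-\lambda'$ attains its maximum over $[0,\infty)$, and it does not do so at $y=0$. Let $y_*$ be the smallest maximum point, and set $T_\eta=-1/\lambda'(y_*)$. Then
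\begin{equation}\label{T}
\begin{gathered}
0<y_*<\tfrac1{16},\qquad 0<T_\eta<c_1\eta,\\
\rho(y_*,T_\eta)=0,\qquad \rho(y,T_\eta)>0\ \text{ for }0\le y<y_* .
\end{gathered}
\end{equation}
We take $\eta$ so small that $c_1T_\eta<\frac12$.

For $0\le t<T_\eta$ we have $\rho\ge1-t/T_\eta>0$ and $X(0,t)=c_1t$. So $X(\cdot,t)$ is a diffeomorphism of $[0,\infty)$ onto $[c_1t,\infty)$. We may therefore define a smooth function $u$ on $\{x_1\ge c_1t,\ 0\le t<T_\eta\}$ by
\begin{equation}\label{u}
u(X(y,t),t)=f_0(y)+t\big[q(p_0(y))+\lambda(y)p_0(y)\big].
\end{equation}
Since $q'=-c$, the $y$-derivative of the right side is $p_0\rho$. Differentiating \eqref{u} in $y$ and in $t$, we find at the point $(X(y,t),t)$ that
\begin{equation}\label{du}
\partial_1u=p_0(y),\qquad \partial_tu=q(p_0(y)),\qquad \partial_1^2u=\frac{p_0'(y)}{\rho(y,t)} .
\end{equation}
In particular $\partial_tu=q(\partial_1u)$. It follows that $\partial_t^2u=q'(\partial_1u)^2\,\partial_1^2u$, which is \eqref{1d}.

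Because $\overline{\Omega_t}\subset\{x_1\ge c_1t\}$, the function
\[
U_\eta(x,t)=(u(x_1,t),0)
\]
is a smooth solution of \eqref{eq} on $\mathcal D(T_\eta)$. By \eqref{planar} it takes the data \eqref{id} on $\overline{\Omega_0}$. By \eqref{p0} and \eqref{du}, $|\nabla_{x,t}U_\eta|\le C\eta^3$. So $u$ has a Lipschitz extension to $t=T_\eta$, and \eqref{u} remains true there by continuity.

\subsection{No other wave enters the cone}
The next statement requires no smallness of the competing solution.

\begin{prop}\label{unique}
Let $0<\tau\le T_\eta$, and let $U\in C^2(\mathcal D(\tau))$ solve \eqref{eq} with the data \eqref{id} on $\overline{\Omega_0}$. Then $U=U_\eta$ on $\mathcal D(\tau)$.
\end{prop}

\begin{proof}
Fix $\tau'<\tau$ and work on the compact set $\overline{\mathcal D(\tau')}$. The implied constants in this proof may depend on $U$, $\eta$ and $\tau'$. Let $V=U-U_\eta$ and $A=W''(\nabla U_\eta)=A_{\partial_1u}$. By \eqref{p0} and \eqref{du}, Lemma \ref{speed} applies to $A$ at every point.

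Subtracting the equations \eqref{quasi} for $U$ and $U_\eta$ gives
\begin{multline*}
\partial_t^2V_i-\sum_{j,l,m}\partial_j\big(A_{ij,lm}\partial_mV_l\big)\\
=\sum_{j,l,m}\Big[\big(W''(\nabla U)-A\big)_{ij,lm}\,\partial_j\partial_mU_l-(\partial_jA_{ij,lm})\,\partial_mV_l\Big].
\end{multline*}
The right side is $O(|\nabla V|)$, because $W''$ is affine and $\nabla^2U$ and $\nabla A$ are bounded. Put
\[
\mathcal E=\tfrac12|\partial_tV|^2+\tfrac12A[\nabla V,\nabla V],
\]
which controls $|\nabla_{x,t}V|^2$ by Lemma \ref{speed}. Multiplying the equation by $\partial_tV$, we obtain
\[
\partial_t\mathcal E=\sum_j\partial_j\big(A[\partial_tV\otimes\mathbf e_j,\nabla V]\big)+O(\mathcal E).
\]
The curve $\partial\Omega_t$ has outer normal $\nabla r/|\nabla r|$ and moves inward with speed $c_1/|\nabla r|$. Hence
\[
\frac{d}{dt}\int_{\Omega_t}\mathcal E\,dx=\int_{\partial\Omega_t}\frac{A[\partial_tV\otimes\nabla r,\nabla V]-c_1\mathcal E}{|\nabla r|}\,ds+O\Big(\int_{\Omega_t}\mathcal E\,dx\Big).
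\]
Now $(\partial_1r)^2+k^2(\partial_2r)^2=1$. The Cauchy--Schwarz inequality for the positive form $A$ and Lemma \ref{speed} therefore give
\[
A[\partial_tV\otimes\nabla r,\nabla V]\le c_1|\partial_tV|\,A[\nabla V,\nabla V]^{1/2}\le c_1\mathcal E .
\]
So the boundary integral is nonpositive. Since $V$ has zero data, Gr\"onwall's inequality yields $\mathcal E\equiv0$, and then $V\equiv0$.
\end{proof}

\section{$H^{\frac{11}{4}}$ ill-posedness}\label{ill}

We now finish the proof of Theorem \ref{main}. Part (i) is Lemma \ref{norm}. Section \ref{shock} gives the existence, uniqueness and gradient bound in (iii). We next prove the blow-up of the $H^2$ norm.

The shock point lies strictly inside the cone. Indeed, by \eqref{T} and $\lambda\le c_1$,
\[
c_1T_\eta=X(0,T_\eta)<X(y_*,T_\eta)\le\tfrac1{16}+c_1T_\eta<1 ,
\]
so $(X(y_*,T_\eta),0)\in\Omega_{T_\eta}$. Also $p_0'(y_*)\ne0$, since $\lambda'(y_*)\neq0$. By continuity there is $\delta\in(0,y_*)$, depending on $\eta$, such that $|p_0'|\ge\delta$ on $[y_*-\delta,y_*]$ and
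\[
R_t:=\big(X(y_*-\delta,t),X(y_*,t)\big)\times(-\delta,\delta)\subset\Omega_t\qquad\text{for }T_\eta-\delta\le t\le T_\eta .
\]
For these $t$, including $t=T_\eta$, we have $\rho(\cdot,t)>0$ on $(y_*-\delta,y_*)$. So \eqref{du} holds on $R_t$. The function $\rho$ is smooth and vanishes at $(y_*,T_\eta)$, so it is at most $L\,(y_*-y+T_\eta-t)$ in this range, for some $L=L(\eta)$. Changing variables by $x_1=X(y,t)$, we get
\[
\|U_\eta(\cdot,t)\|_{H^2(\Omega_t)}^2\ge\int_{R_t}|\partial_1^2u|^2\,dx=2\delta\int_{y_*-\delta}^{y_*}\frac{p_0'(y)^2}{\rho(y,t)}\,dy\ge\frac{2\delta^3}{L}\int_0^\delta\frac{dz}{z+T_\eta-t}.
\]
The last integral tends to $+\infty$ as $t\uparrow T_\eta$, and it equals $+\infty$ at $t=T_\eta$.

Finally, suppose that \eqref{eq} had a solution in $C^\infty(\R^2\times[0,\tau))$ with the data \eqref{id} and with $\tau>T_\eta$. Its $H^2(\Omega_t)$ norm would be bounded for $0\le t\le T_\eta$. But it equals $U_\eta$ on $\mathcal D(T_\eta)$ by Proposition \ref{unique}, which is a contradiction. Hence $T_\eta^*\le T_\eta<c_1\eta$.

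That $T_\eta^*>0$ is the classical local existence theorem \cite{HKM}: smooth compactly supported data for \eqref{quasi} have a smooth solution for a short time if $W''(\nabla U_0)$ is uniformly positive definite. This condition holds because $\|\nabla U_0^{(\eta)}\|_{L^\infty}\le C\eta$, by (i) and Sobolev embedding. Parts (ii) and (iii) are proved. \qed

\end{document}
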